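\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\osc}{osc}

\title{Kac's conjecture for the Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kac model for fermions of Colangeli, Pezzotti and Pulvirenti has a
\emph{spectral gap} which stays bounded away from zero as the number of particles grows.
The particles have three-dimensional velocities, their collisions conserve momentum and
energy, and the Pauli principle forbids two of them to share a cell of velocity space. The
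result holds at every positive temperature and covers hard spheres. The invariant measure
is a hard-core measure and the collision rates can vanish. We reduce the problem to a
bounded number of particles, which move in the cells left free by the others.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Uehling--Uhlenbeck equation for a spatially homogeneous gas of fermions,
\begin{equation}
\label{UU}
\partial_t F=\int_{\bb R^3}\int_{S^2} B\,\big\{F'F'_*(1-F)(1-F_*)-FF_*(1-F')(1-F'_*)\big\}
\,d\sigma\,dv_* .
\end{equation}
Here $0\le F\le 1$, the symbols $F,F_*,F',F'_*$ stand for the values of $F$ at $v$, $v_*$ and
\begin{equation}
\label{coll}
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\,\sigma,\qquad
v'_*=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\,\sigma,
\end{equation}
and $d\sigma$ is the uniform probability on $S^2$. Hard spheres correspond to $B=|v-v_*|$.
Among probability densities bounded by $1$, the energy $e=\int|v|^2F$ is smallest for the
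indicator of the \emph{Fermi ball}, the centred ball of volume one. This minimum is
\[
e_F=\tfrac35\big(\tfrac{3}{4\pi}\big)^{2/3},
\]
and the energies $e>e_F$ correspond to the positive temperatures. For the Cauchy problem
and the long-time behaviour of \eqref{UU} see \cite{Dol,Lu,LuWen,BorLod}.

Kac \cite{Kac56,Kac59} proposed to study the classical Boltzmann equation through a Markov
process of $N$ randomly colliding particles, and he conjectured that the spectral gap of
this process stays positive as $N\to\infty$. For his one-dimensional model the conjecture
was proved by Janvresse \cite{Jan}, and the gap was computed in \cite{CCL03}.
Three-dimensional Maxwellian molecules were treated in \cite{CCL03,CGL,Cap08}. The case of
hard spheres in three dimensions was settled by Carlen, Carvalho and Loss \cite{CCL20}.

The particle system behind \eqref{UU} is due to Colangeli, Pezzotti and Pulvirenti
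\cite{CPP}. Velocity space is divided into cubic cells of volume $1/N$, and a collision is
suppressed whenever it would put two particles in one cell. It is shown in \cite{CPP},
under assumptions on the kernel and on the initial data, that this system converges to
\eqref{UU}. A one-dimensional energy model with a different exclusion rule is studied in
\cite{CarWen}. As far as we know, neither a lower bound on the gap nor ergodicity has been
established for the model of \cite{CPP}. Our main result, Theorem \ref{main}, is that Kac's
conjecture holds for it at every energy $e>e_F$.

The classical proofs use the fact that, once some velocities are fixed, the others form a
rescaled copy of the same model. With exclusion, the fixed particles leave behind a
perforated velocity space, and its structure on the scale of the cells decides which
collisions are possible. The effect is not a small perturbation. At low temperature most
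collisions are forbidden. At any temperature there are configurations in which nearly all
particles fill the Fermi ball while a few fast ones carry the remaining energy.

Our starting point is the square of the generator. The idea of comparing it with the
square of a generator acting on a few particles goes back to Knabe \cite{Kna} and was used
for collision processes by Caputo \cite{Cap08}. For the related Bochner identities see
\cite{BCDP}. In our model, collisions of disjoint pairs do not commute, because they compete
for empty cells. We observe that this competition contributes a sum of squares, up to a
negligible error. It is then enough to show that the variance in a block of $K$ particles
grows more slowly than $K^2$.

This requires information on the free cells, under a measure which is weighted by an
unknown function and is not the equilibrium measure. We obtain it from a \emph{one-block
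estimate} in the spirit of \cite{GPV}: under any measure with a small Dirichlet form, the
free cells are likely to contain a Bernoulli set of fixed density. In such a set we prove a
Poincar\'e inequality for a fixed number of particles. We pass to $K$ particles by the
induction of \cite{CCL03,CCL20}, estimating correlations by a local limit theorem as in
\cite{Cap03}.

Section \ref{s2} defines the model and states the result. Section \ref{s3} proves it,
assuming three propositions. These are the one-block estimate, the Poincar\'e inequality in
a random set of cells and the induction step, and they are proved in Sections \ref{s4},
\ref{s5} and \ref{s6}. Section \ref{s7} lists some questions which remain open.

\section{Notation and results}
\label{s2}

\subsection{The model}

Fix $e>e_F$ and let $\delta=N^{-1/3}$. The \emph{cells} are the cubes $\delta(a+[0,1)^3)$,
$a\in\bb Z^3$. Any other fixed value of $N\delta^3$ is reduced to this one by a change of
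units. We identify a set of cells with its union and write $|A|$ for the volume of $A$. A
tuple of velocities is \emph{admissible} if no two of them lie in the same cell. For
$u\in\bb R^3$ and $U>0$ let
\[
\bb S_k(u,U)=\Big\{(v_1,\dots,v_k)\in(\bb R^3)^k;\ \frac1k\sum_i v_i=u,\
\sum_i|v_i-u|^2=U\Big\}.
\]
This is a sphere of dimension $3k-4$. We call $U$ the \emph{thermal energy} of the tuple.
It cannot decrease when a velocity is added, and for two velocities it equals
$|v_1-v_2|^2/2$. The state space $\Omega_N$ is the set of admissible points
$V=(v_1,\dots,v_N)$ of $\bb S_N(0,Ne)$.

Let $V^{ij\sigma}$ be obtained from $V$ by applying \eqref{coll} to $(v_i,v_j)$, and put
$\nabla_{ij}f=f(V^{ij\sigma})-f(V)$. The \emph{Kac model for fermions} has generator
\[
\mc L_Nf(V)=\frac1N\sum_{i<j}\int_{S^2}
B\Big(|v_i-v_j|,\ \sigma\cdot\frac{v_i-v_j}{|v_i-v_j|}\Big)\,
\one(V^{ij\sigma}\in\Omega_N)\,\nabla_{ij}f\,d\sigma .
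\]
We assume that $B:[0,\infty)\times[-1,1]\to[0,\infty)$ is measurable and locally bounded,
and that
\begin{equation}
\label{hypB}
\inf\{B(r,s);\ r\ge\rho,\ |s|\le1\}>0\qquad\text{for every }\rho>0 .
\end{equation}
This includes $B=r^\gamma$ for every $\gamma\ge0$.

\subsection{Invariant measures}

The \emph{collision involution}
\[
(v,v_*,\sigma)\mapsto\Big(v',v'_*,\frac{v-v_*}{|v-v_*|}\Big)
\]
preserves $dv\,dv_*\,d\sigma$. Applied to one pair, it also preserves the product of the
uniform measure on $\bb S_k(u,U)$ with $d\sigma$. Hence $\mc L_N$ is reversible for the
uniform probability $\mu_N$ on $\Omega_N$. The next lemma shows that $\mu_N$ is well
defined, and it will be used again to prove ergodicity.

For $\zeta=(v_4,\dots,v_N)$ put
\[
U(\zeta)=Ne-\sum_{j\ge4}|v_j|^2-\frac13\Big|\sum_{j\ge4}v_j\Big|^2 .
\]
This is the thermal energy left for the first three particles. Let $O_a$ be the open set of
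admissible $\zeta$ with $U(\zeta)>a$ and with no velocity on the boundary of a cell.

\begin{lemma}
\label{connect}
There are absolute constants $1<a_1<a_2$ such that:
\begin{itemize}
\item[i)] if $\zeta\in O_{a_1}$, at least half of the sphere of triples which complete
$\zeta$ to a point of $\bb S_N(0,Ne)$ gives points of $\Omega_N$;
\item[ii)] any two points of $O_{a_2}$ are joined, up to relabelling, by a finite sequence
in $O_{a_1}$ whose consecutive terms differ in one velocity.
\end{itemize}
\end{lemma}

\begin{proof}
On $\bb S_3(u,U)$ the variables $v_i$ and $v_i-v_j$ have densities bounded by $CU^{-3/2}$.
The cells of $\zeta$ have total volume less than $1$, and i) follows.

For ii), let $w_0=-\frac13\sum_{j\ge4}v_j$. There is a point $w$ in the interior of an
empty cell with $|w-w_0|\le1$. If some velocity $v$ of $\zeta$ has $r=|v-w_0|\ge3$, replacing
it by $w$ increases $U(\zeta)$ by
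\[
|v-w_0|^2-|w-w_0|^2-\tfrac13|v-w|^2\ \ge\ r^2-1-\tfrac13(r+1)^2\ \ge\ 2 .
\]
After finitely many such steps, with $w_0$ updated each time, all $|v_j-w_0|<3$. Summing
over $j$ gives $|w_0|<3$. We may therefore assume that both given points have all speeds
at most $6$ and momentum at most $9$.

Match their velocities, pairing those which lie in a common cell. If we replace the
velocities of the first point by their partners one at a time, in any order, the tuple
remains admissible. Each replacement changes momentum and energy by a bounded vector of
$\bb R^4$. Steinitz's lemma \cite{GriSev} says that vectors of $\bb R^4$ of norm at most $M$
and sum zero can be ordered so that all partial sums have norm at most $4M$. Apply it to the
increments minus their average. In the resulting order, momentum and energy stay within a
bounded distance of the segment joining their initial and final values. Thus
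$U(\zeta)\ge a_2-C$ along the way.
\end{proof}

Place $N-3$ velocities in the cells nearest to the origin, in opposite pairs with at most
one exception. Then $U(\zeta)=N(e-e_F)+o(N)$. By part i), $\Omega_N$ has positive measure
for large $N$.

\subsection{The spectral gap}

Define
\[
\Delta_N=\inf\Big\{\langle f,-\mc L_Nf\rangle_{\mu_N};\ f\in L^2(\mu_N),\
\Var_{\mu_N}f=1\Big\}.
\]
We do not require $f$ to be symmetric in the particles.

\begin{theorem}
\label{main}
Let $e>e_F$ and let $B$ satisfy \eqref{hypB}. There are $\lambda>0$ and $N_0$, depending only
on $e$ and $B$, such that
\[
\Delta_N\ge\lambda\qquad\text{for all }N\ge N_0 .
\]
In particular, for $N\ge N_0$ the process is ergodic, and every probability density
$f\in L^2(\mu_N)$ satisfies $\|\exp(t\mc L_N)f-1\|_2\le\exp(-\lambda t)\|f-1\|_2$.
\end{theorem}

The order in $N$ is optimal. For hard spheres, for instance, take $f=\one(v_1\in S)$, where
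$S\subset\{|v|^2\le e\}$ has small positive probability. This gives $\Delta_N\le2\sqrt e$.

\subsection{Bounded rates and collision counts}

By \eqref{hypB} there is a continuous non-decreasing $b:(0,\infty)\to(0,1]$ with
$b(r)\le B(r,s)$. Let $A(V)$ be the set of cells containing no velocity of $V$. Let
$t(v,v_*,\sigma)$ be the set of cells containing $v'$ or $v'_*$, and write
$t_{ij}=t(v_i,v_j,\sigma)$. Put
\[
c_{ij}=b(|v_i-v_j|)\,\one\big(t_{ij}\text{ consists of two cells of }A(V)\big),
\]
\[
L_{ij}f=\int c_{ij}\nabla_{ij}f\,d\sigma,\qquad L=\frac1N\sum_{i<j}L_{ij},\qquad
\mc E(f)=\langle f,-Lf\rangle_{\mu_N}.
\]
A collision of $L$ involves four distinct cells. Each $L_{ij}$ is self-adjoint,
$0\le-L_{ij}\le2$, and $\mc E(f)\le\langle f,-\mc L_Nf\rangle_{\mu_N}$. It suffices to prove
the theorem for $L$.

From now on $N$ is large, and the constants $c,C$ do not depend on $N$. For cells $x\ne y$
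define
\[
q_x(v,v_*)=\int\one\big(x\in t(v,v_*,\sigma)\big)d\sigma,\qquad
q_{xy}(v,v_*)=\int\one\big(t(v,v_*,\sigma)=\{x,y\}\big)d\sigma .
\]
Since $v'$ and $v'_*$ are uniform on a sphere of diameter $|v-v_*|$,
\begin{equation}
\label{cap}
q_{xy}(v,v_*)\le q_x(v,v_*)\le C\delta^2|v-v_*|^{-2}.
\end{equation}
For $w\in\bb R^3$ and $R\ge1$ let $J_R(w)=\{j;\ |v_j|\le R,\ |v_j-w|\ge1\}$.

\begin{lemma}
\label{count}
For every $V\in\Omega_N$, label $i$, cells $x\neq y$ and finite set of cells $Y$,
\begin{gather*}
\mathrm{i)}\ \sum_{j\ne i} q_x(v_i,v_j)\le CN\delta^2,\qquad
\mathrm{ii)}\ \sum_{j<k}q_{xy}(v_j,v_k)\le C,\qquad
\mathrm{iii)}\ \sum_{j<k}q_x(v_j,v_k)\le CN,\\
\mathrm{iv)}\ \frac1N\sum_{j\in J_R(w)}\sum_{x\in Y}q_x(w,v_j)\le
\frac{C_R\,|Y|^{2/3}}{1+|w|}.
\end{gather*}
\end{lemma}

\begin{proof}
A ball of radius $r\ge\delta$ contains at most $CN\min\{r^3,1\}$ velocities. Summing
\eqref{cap} over dyadic shells gives i).

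For ii), let $r\ge\delta$ be the distance between the centres of $x$ and $y$. If
$q_{xy}(v_j,v_k)>0$, then $v_j$ lies within $C\delta$ of a given sphere of diameter $r$, and
$v_k$ lies within $C\delta$ of the opposite point. There are at most $C(r/\delta)^2$ such
pairs, and each contributes at most $C(\delta/r)^2$.

Let $\bar x$ be the centre of $x$. Since $(v-v')\cdot(v_*-v')=0$, and likewise for $v'_*$,
the condition $q_x(v,v_*)>0$ implies
\begin{equation}
\label{slab}
|v-\bar x|\le|v-v_*|+\delta,\qquad
|(v-\bar x)\cdot(v_*-\bar x)|\le2\delta|v-v_*|+\delta^2 .
\end{equation}
For iii), fix $j$, put $s=|v_j-\bar x|$, and sum over the $k$ with $|v_k-\bar x|\le s$. If
$s\le2\delta$ there are boundedly many. Otherwise \eqref{slab} confines $v_k$ to a slab of
width $C\delta$. So there are at most $C(s/\delta)^2$ terms, each at most $C(\delta/s)^2$.

For iv), put $\ell=1+|w|$ and $s=\max\{|w-\bar x|,\delta\}$. For $j\in J_R(w)$ the distance
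$|w-v_j|$ is comparable to $\ell$, with constants depending on $R$. By \eqref{slab}, at most
$C_RN\delta\ell/s$ of these $j$ have $q_x(w,v_j)>0$. So the cell $x$ contributes at most
$C_R\delta^3/(\ell s)$, and $\sum_{x\in Y}\delta^3/s\le C|Y|^{2/3}$.
\end{proof}

We will also use two simple facts. For every $V\in\Omega_N$,
\begin{equation}
\label{spread}
\#\{j;\ |v_j-w|<\tfrac14\}\le0.07\,N\ \text{ for all }w,\qquad
\#\{j;\ |v_j|>\tfrac12N^{1/4}\}\le4eN^{1/2}.
\end{equation}
The first follows from exclusion and the second from the value of the energy.

\section{Reduction to a bounded number of particles}
\label{s3}

In this section we state the three propositions and deduce Theorem \ref{main} from them.

\subsection{Three estimates}

An \emph{obstacle} consists of $r\in\{0,2,4\}$ velocities $v_1,\dots,v_r$ of norm at most
$N^{1/4}$ and of a set $Z$ of at most $8$ cells containing them. Let $\mu^Z$ be the uniform
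probability on the configurations of $\Omega_N$ which begin with these velocities and have no
other velocity in $Z$. We only consider obstacles for which these configurations have
positive measure in their sphere. Let $L^Z$ be obtained from $L$ by keeping the collisions
which involve no cell of $Z$. It is reversible for $\mu^Z$, and we denote its Dirichlet form
by $\mc E^Z$.

A \emph{Bernoulli$(p)$ set} contains each cell independently with probability $p$. Put
$R_*=2\sqrt{a_2}$, with $a_2$ from Lemma \ref{connect}.

\begin{proposition}[One-block estimate]
\label{oneblock}
There are $p,\epsilon_0>0$ such that the following holds for large $N$ and every obstacle.
Suppose that $\int g^2d\mu^Z=1$ and $\mc E^Z(g)\le\epsilon_0$, and let $V$ have law
$g^2\mu^Z$. Then $\max_{i,j}|v_i-v_j|\ge R_*$ with probability at least $9/10$. Moreover, $V$
can be coupled with a Bernoulli$(p)$ set $A^*$ so that
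\[
P\big(A(V)\supset A^*\setminus Z\big)\ge4/5 .
\]
\end{proposition}

A set $A\subset\bb R^3$ is \emph{$(\theta,\rho)$-thick} if it fills at least a fraction
$\theta$ of every ball of radius at least $\rho$.

\begin{proposition}[Induction step]
\label{step}
For $\theta>0$ there are $k_0\ge9$ and constants $c_k>0$ with the following property. Let
$k>k_0$ and $\delta\le c_k\sqrt U$, and let the set of cells $A$ be
$(\theta,\frac1{10}\sqrt{U/k})$-thick. Under the uniform probability on the admissible points
of $\bb S_k(u,U)\cap A^k$, every square integrable $\varphi$ satisfies
\[
\big(k-\tfrac32\big)\Var\varphi\le\sum_{i=1}^kE\big[\Var(\varphi\,|\,v_i);\ U^{(i)}\ge U/4\big],
\]
where $U^{(i)}$ is the thermal energy of the velocities other than $v_i$.
\end{proposition}

We fix $p$ from Proposition \ref{oneblock}, then $k_0$ from Proposition \ref{step} with
$\theta=p/8$, and we put $m=k_0+2$.

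Let $\mc F_k$ be the $\sigma$-field generated by $v_{k+1},\dots,v_N$. Let $E_k$ and $\Var_k$
be the conditional expectation and variance under $\mu_N$ given $\mc F_k$. Let $U_k$ be the
thermal energy of $v_1,\dots,v_k$, and let $A_k$ be the set of cells containing none of
$v_{k+1},\dots,v_N$. Both are $\mc F_k$-measurable. Given $\mc F_k$, the block
$(v_1,\dots,v_k)$ is uniform on the admissible points of $\bb S_k(u,U_k)\cap A_k^k$, where $u$
is its mean.

\begin{proposition}[Regular sets]
\label{regular}
There are classes $\mc R_N$ of sets of cells which contain a Bernoulli$(p)$ set with
probability tending to one, and which have the following property. Define
\[
d(A)=\min_{A^*\in\mc R_N}\#\{\text{cells of }A^*\setminus A\},\qquad
\mc G_k=\{d(A_k)\le N^{5/8}U_k\}.
\]
\begin{itemize}
\item[i)] Fix $k$ and $\kappa>0$. For large $N$, the set $A_k$ is
$(p/8,\frac1{10}\sqrt{U_k/k})$-thick on the event $\mc G_k\cap\{U_k\ge\kappa\}$.
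\item[ii)] For large $N$ and all $f\in L^2(\mu_N)$, on the event $\mc G_m\cap\{U_m\ge1/32\}$,
\[
\Var_mf\le C\sum_{i<j\le m}E_m[f(-L_{ij}f)].
\]
\end{itemize}
\end{proposition}

Note that $d(A_k)\le d(A(V))\le N$. In particular $\mc G_k$ holds as soon as
$U_k\ge N^{3/8}$. In the situation of Proposition \ref{oneblock}, for large $N$,
\begin{equation}
\label{defect}
P\big(d(A(V))\le8\big)\ge3/4 .
\end{equation}

\subsection{The variance in a block}

Given $f\in L^2(\mu_N)$, we compose it with a uniform random permutation of the labels,
independent of $V$, and keep the name $f$. The expectation $E$ includes the average over this
permutation, whereas $E_k$ and $\Var_k$ are computed with the permutation fixed. All
expectations below are then invariant under relabelling. Put
\[
D=E[f(-L_{12}f)]=\frac12E\int c_{12}(\nabla_{12}f)^2d\sigma=\frac{2}{N-1}\,\mc E(f).
\]
For a fixed $K>m$ let
\[
\mc N=\{U_K\ge1/32,\ d(A_K)\le N^{3/5}U_K\}\in\mc F_K .
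\]

\begin{lemma}
\label{blockvar}
There is a constant $C$, independent of $K$, such that for $N\ge N(K)$ and all $f$,
\[
E[\Var_{k_0}f;\ \mc G_{k_0}]\le CD,\qquad E[\Var_Kf;\ \mc N]\le CK^{3/2}D .
\]
\end{lemma}

\begin{proof}
By \eqref{spread} and symmetry in the labels larger than $k_0$,
\[
E[\Var_{k_0}f;\ \mc G_{k_0}]\le
2E\big[\Var_{k_0}f;\ \mc G_{k_0},\ |v_{m-1}-v_m|\ge\tfrac14\big].
\]
The last event is contained in $\mc G_m\cap\{U_m\ge1/32\}\in\mc F_m$. Since
$E_m\Var_{k_0}f\le\Var_mf$, the first bound follows from Proposition \ref{regular} ii).

For $k_0\le k\le K$ let $\mc N_k=\mc N\cap\{U_k\ge4^{k-K}U_K\}\in\mc F_k$. As
$d(A_k)\le d(A_K)+K$, we have $\mc N_k\subset\mc G_k$ for large $N$. Propositions
\ref{regular} i) and \ref{step}, together with symmetry in the first $k$ labels, give
\[
E[\Var_kf;\ \mc N_k]\le\frac{k}{k-3/2}\,E[\Var_{k-1}f;\ \mc N_{k-1}],\qquad k_0<k\le K .
\]
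The product of these factors is at most $CK^{3/2}$.
\end{proof}

\subsection{The square of the generator}

Put
\[
\alpha_2=E[(L_{12}f)^2],\qquad \alpha_3=E[L_{12}f\,L_{13}f],\qquad
\alpha_4=E[L_{12}f\,L_{34}f].
\]
Using the angle $\sigma$ for the pair $12$ and $\sigma'$ for the pair $34$, put also
\[
H=E\iint c_{12}c_{34}\,\one(t_{12}\cap t_{34}=\emptyset)\,
(\nabla_{12}\nabla_{34}f)^2\,d\sigma\,d\sigma' .
\]

\begin{lemma}
\label{square}
If $\|Lf\|_2^2\le\lambda\mc E(f)$, then $\alpha_3$, $N\alpha_4$ and $NH$ are all at most
$C(\lambda+\delta^2)D$.
\end{lemma}

\begin{proof}
We first show that, for every $f$,
\begin{equation}
\label{bochner}
\alpha_4\ge\tfrac14H-C\delta^2D/N .
\end{equation}
In $\alpha_4=E\iint c_{12}c_{34}\nabla_{12}f\,\nabla_{34}f\,d\sigma\,d\sigma'$ we insert the
identity
\[
1=\one(t_{12}\cap t_{34}=\emptyset)+\sum_x\one(x\in t_{12})\one(x\in t_{34})
-\one(t_{12}=t_{34}).
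\]

In the first term, eight distinct cells are involved and the other particles avoid them. This
condition and the rates are invariant under the two collision involutions, which commute.
The average of $\nabla_{12}f\,\nabla_{34}f$ over the group of order four which they generate
is $\frac14(\nabla_{12}\nabla_{34}f)^2$. So the first term equals $H/4$.

The second term is $E\sum_xY^x_{12}Y^x_{34}$, where
$Y_{ij}^x=\int c_{ij}\one(x\in t_{ij})\nabla_{ij}f\,d\sigma$. Summing over ordered couples of
disjoint pairs, we have
\[
\sum_{\{i,j\}\cap\{k,l\}=\emptyset}Y^x_{ij}Y^x_{kl}
=\Big(\sum_{i<j}Y_{ij}^x\Big)^2+\sum_{i<j}(Y^x_{ij})^2
-\sum_i\Big(\sum_{j\ne i}Y_{ij}^x\Big)^2 .
\]
We drop the first two terms on the right. By Cauchy--Schwarz and Lemma \ref{count} i),
\[
\Big(\sum_{j\ne i}Y_{ij}^x\Big)^2\le
CN\delta^2\sum_{j\ne i}\int c_{ij}\one(x\in t_{ij})(\nabla_{ij}f)^2d\sigma .
\]
The expectation of the sum of these bounds over $i$ and $x$ is at most $CN^3\delta^2D$. There
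are at least $cN^4$ couples of disjoint pairs, so the second term is at least
$-C\delta^2D/N$.

By $2|ab|\le a^2+b^2$ and symmetry, the third term is bounded in absolute value by
\[
E\iint c_{12}(\nabla_{12}f)^2\,\one(t_{34}=t_{12})\,d\sigma\,d\sigma' .
\]
Averaging over the choice of the second pair and using Lemma \ref{count} ii), we bound this by
$CD/N^2$. This proves \eqref{bochner}.

The hypothesis of the lemma reads
\[
\alpha_2+2(N-2)\alpha_3+\binom{N-2}{2}\alpha_4\le\lambda ND .
\]
With \eqref{bochner} this bounds $\alpha_3$. Expanding $E[(\sum_jL_{1j}f)^2]\ge0$ gives
$(N-2)\alpha_3\ge-\alpha_2\ge-2D$. This yields the bound on $\alpha_4$, and then
\eqref{bochner} yields the bound on $H$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The theorem is the combination of the next two lemmas.

\begin{lemma}
\label{nospec}
There is $\lambda>0$ such that $-L$ has no spectrum in $(0,\lambda]$ for large $N$.
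\end{lemma}

\begin{proof}
We choose $K$ large, then $\lambda$ small, then $N$ large. If there is spectrum in
$(0,\lambda]$, the spectral theorem gives $f$ with $D>0$ and $\|Lf\|_2^2\le\lambda\mc E(f)$.
Let $\bb Q$ be the probability measure which has density $c_{12}(\nabla_{12}f)^2/(2D)$ with
respect to the law of the permutation, $V$ and $\sigma$. We claim that
\begin{equation}
\label{QN}
\bb Q(\mc N)\ge1/2 .
\end{equation}

Condition on the permutation and on $(v_1,v_2,\sigma)$, and let $Z$ consist of the four cells
of this collision. The conditional law of $V$ is $g^2\mu^Z$, where $g$ is $\nabla_{12}f$
normalised. By Lemma \ref{square},
\[
E_{\bb Q}[\mc E^Z(g)]=\frac1{2D}\cdot\frac1{2N}\binom{N-2}{2}H\le C(\lambda+\delta^2).
\]
So $\mc E^Z(g)\le\epsilon_0$ with $\bb Q$-probability at least $0.95$. If moreover
$|v_1|,|v_2|\le N^{1/4}$, then \eqref{defect} applies. Hence the event
\[
\{d(A(V))\le8\}\cup\{\max(|v_1|,|v_2|)>N^{1/4}\}
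\]
has $\bb Q$-probability at least $0.7$. This event and the law of $V$ under $\bb Q$ are
symmetric in the labels $3,\dots,N$. By \eqref{spread}, conditionally on it we have
$|v_3-v_4|\ge\frac14$ and $|v_3|\le\frac12N^{1/4}$ with probability at least $0.9$. Then
$U_K\ge1/32$, and either $d(A_K)\le8$ or $U_K\ge N^{1/2}/8$. In both cases $\mc N$ occurs,
which proves \eqref{QN}.

Let $M=\sum_{i<j\le K}L_{ij}$. By Lemma \ref{square} and $\alpha_2\le2D$,
\[
E[(Mf)^2]=\binom K2\Big\{\alpha_2+2(K-2)\alpha_3+\binom{K-2}2\alpha_4\Big\}\le2K^2D .
\]
Collisions among the first $K$ particles do not change $\mc F_K$-measurable functions.
Therefore, by Cauchy--Schwarz and Lemma \ref{blockvar},
\[
\binom K2D\,\bb Q(\mc N)=E\big[(f-E_Kf)(-Mf);\ \mc N\big]
\le\big(CK^{3/2}D\big)^{1/2}\big(2K^2D\big)^{1/2}.
\]
With \eqref{QN} this gives $K^2\le CK^{7/4}$, where $C$ does not depend on $K$. For large $K$
this is a contradiction.
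\end{proof}

\begin{lemma}
\label{ergodic}
For large $N$, the kernel of $L$ consists of the constants.
\end{lemma}

\begin{proof}
Let $\mc E(f)=0$. Passing to level sets, we may assume that $f$ is an indicator. By Lemma
\ref{blockvar}, $\Var_{k_0}f=0$ almost everywhere on $\mc G_{k_0}$, and the same holds for each
relabelling of $f$. We claim that
\begin{equation}
\label{four}
\Var_4f=0\quad\text{almost everywhere on }\{U_4\ge1/32\}.
\end{equation}

Let $\gamma$ be Haar distributed in the group $SO(9)$, acting on the first four velocities and
fixing their mean. We have to show that
\[
\mc X=\{(V,\gamma);\ V,\gamma V\in\Omega_N,\ U_4\ge1/32,\ f(V)\ne f(\gamma V)\}
\]
is a null set, and we know that $\mc X\cap\mc G_{k_0}$ is null. Suppose that one of the first
four speeds exceeds $N^{1/4}$. By \eqref{spread}, some $j\ge5$ has $|v_j|\le\frac12N^{1/4}$.
After exchanging the labels $j$ and $5$ we are in $\mc G_{k_0}$, so this part of $\mc X$ is
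null.

Otherwise fix $v_1,\dots,v_4$ and $\gamma$, and let $Z$ consist of the cells of the first four
velocities of $V$ and of $\gamma V$. For almost every such choice, the section of $\mc X$ is
invariant under $L^Z$. If the section had positive measure, its normalised indicator $g$ would
satisfy $\mc E^Z(g)=0$. By \eqref{defect} the section would then meet $\mc G_{k_0}$ in positive
measure. So almost every section is null, and \eqref{four} follows.

By \eqref{spread}, any two particles belong to a block of four with thermal energy at least
$1/32$. Since \eqref{four} holds for each relabelling, $f$ is invariant under transpositions,
and so it is symmetric.

By Lemma \ref{connect} i), the law of $\zeta=(v_4,\dots,v_N)$ is equivalent to Lebesgue
measure on $O_{a_1}$. By \eqref{four} and symmetry, $f=\bar f(\zeta)$ there, and for each
$j\ge4$ the function $\bar f$ agrees almost everywhere with a function which does not depend
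on $v_j$. Considering product neighbourhoods, we see that $\bar f$ has a locally constant
version. This version takes equal values at points of $O_{a_1}$ which differ in one velocity.
By Lemma \ref{connect} ii), it is constant on $O_{a_2}$.

If $f$ were not constant, we could apply Proposition \ref{oneblock}, with the empty obstacle,
to the normalisations of $f$ and of $1-f$. By symmetry, $f$ would take both values with
positive probability on $\{|v_1-v_2|\ge R_*\}$. On this event $\zeta\in O_{a_2}$ almost surely,
which is a contradiction.
\end{proof}

\section{The one-block estimate}
\label{s4}

In this section we prove Proposition \ref{oneblock}. We first show that a small Dirichlet form
forces the limiting density of velocities to be positive everywhere. It follows that every
particle collides at a rate bounded below, and the Bernoulli set is then produced by running
the dynamics for a short time.

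The empirical measure $\pi=N^{-1}\sum_i\delta_{v_i}$ belongs to the set $\mc P$ of probability
measures with mean zero and second moment at most $e$. This set is compact for the bounded
Lipschitz distance. By exclusion, any limit of empirical measures as $N\to\infty$ has a density
$F$ with $0\le F\le1$.

We write a collision as $v=w$, $v_*=w+z$, $v'=w+z^+$, $v'_*=w+z^-$, where
$z^\pm=(z\pm|z|\sigma)/2$. Let $\Psi$ be the set of non-negative continuous functions with
compact support in $(\bb R^3\setminus\{0\})\times S^2$. For $\psi\in\Psi$ let
\[
I_\psi(w)=\iint\psi(z,\sigma)F(w+z)\{1-F(w+z^+)-F(w+z^-)\}\,dz\,d\sigma .
\]
The images of $dz\,d\sigma$ under $z^+$ and $z^-$ are absolutely continuous, by
\eqref{carleman} below. Since translations are continuous in $L^1$, the function $I_\psi$ is
continuous.

\subsection*{A lower bound on collision rates}

The next lemma rests on the smoothing property of the gain term, which goes back to Lions
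\cite{Lio}. An additional argument is needed because $\pi$ is atomic.

\begin{lemma}
\label{weak}
Consider a sequence of configurations and obstacles with $N\to\infty$ and $\pi\to F$. If
$w_N\to w$ and $\psi\in\Psi$, then
\[
\liminf\frac1N\sum_j\int\psi(v_j-w_N,\sigma)\,
\one\big(t(w_N,v_j,\sigma)\subset A(V)\setminus Z\big)\,d\sigma\ge I_\psi(w).
\]
\end{lemma}

\begin{proof}
For $\psi$ continuous and compactly supported in $\{z\ne0\}$, of any sign, let
$T_\psi\varphi(z)=\int\psi(z,\sigma)\varphi(z^+)\,d\sigma$. We claim that $T_\psi$ maps weak-$*$
convergent sequences of $L^\infty$ to convergent sequences of $L^1$. By the Stone--Weierstrass
theorem it suffices to take $\psi=\alpha(z)\beta(z^+)$, and $\beta$ can be absorbed in
$\varphi$. Carleman's change of variables gives
\begin{equation}
\label{carleman}
\iint h(z)\varphi(z^+)\,dz\,d\sigma
=c\int_{S^2}\int_0^\infty s\,\varphi(s\omega)\int_{\{z\cdot\omega=s\}}\frac{h(z)}{|z|}\,
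d^2z\,ds\,d\omega .
\end{equation}
The inner integral is a Radon transform. The squared $L^2$ norm of the Radon transform of a
function $h$ is a constant times $\int|\hat h(\xi)|^2|\xi|^{-2}d\xi$, so this transform is
compact on $L^2$ of any ball. The claim follows by duality.

Now translate the velocities and the grid so that $w_N=0$. By approximation we may assume that
$\psi$ is smooth. Let $\chi_N$ be the indicator of the complement of $A(V)\setminus Z$, so that
$\chi_N\to F$ weak-$*$. The indicator in the statement is at least
$1-\chi_N(z^+)-\chi_N(z^-)$. Changing $\sigma$ into $-\sigma$ exchanges $z^+$ and $z^-$, so it
is enough to show that
\begin{equation}
\label{upper}
\limsup\int T_\psi\chi_N\,d\pi\le\int F\,T_\psi F .
\end{equation}

Fix $\varepsilon>0$. Choose a smooth $\tilde\chi_N$ with $\chi_N\le\tilde\chi_N\le1$ and
$|(\delta\partial)^\beta\tilde\chi_N|\le C_{\varepsilon,\beta}$, which equals $\chi_N$ at
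distance more than $\varepsilon\delta$ from the faces of the cells. Along a subsequence,
$\tilde\chi_N\to\tilde F\le F+C\varepsilon$ weak-$*$. Put $G_N=T_\psi\tilde\chi_N$. The
embedding $W^{3,1}\subset L^\infty$ and Poincar\'e's inequality on each cell give
\[
\sum_x\delta^3\osc_xG_N\le C\sum_{1\le|\beta|\le3}\|(\delta\partial)^\beta G_N\|_{L^1}.
\]
Up to an error $O(\delta)$, the function $(\delta\partial)^\beta G_N$ is a finite sum of terms
$T_{\psi'}((\delta\partial)^{\beta'}\tilde\chi_N)$, with $|\beta'|=|\beta|$ and $\psi'$
independent of $N$. Since $(\delta\partial)^{\beta'}\tilde\chi_N\to0$ weak-$*$, the claim shows
that the right-hand side tends to zero. Each occupied cell carries mass $\delta^3$, and so
\[
\int T_\psi\chi_N\,d\pi\le\int G_N\,d\pi=\int G_N\chi_N+o(1)\longrightarrow
\int F\,T_\psi\tilde F .
\]
Letting $\varepsilon\to0$ gives \eqref{upper}.
\end{proof}

\subsection*{Positivity of the limiting density}

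We use the classification of equilibria due to Lu \cite{Lu}, see also \cite{Lu22}. Let
$0\le F\le1$ have finite non-zero mass and finite energy, and suppose that
\[
F'F'_*(1-F)(1-F_*)=FF_*(1-F')(1-F'_*)\quad\text{almost everywhere}.
\]
Then $F$ is either a Fermi--Dirac function $(1+a\exp(\beta|v-u|^2))^{-1}$ or the indicator of a
ball.

\begin{lemma}
\label{positive}
Consider a sequence of obstacles and of functions $g$ with $N\to\infty$, $\int g^2d\mu^Z=1$ and
$\mc E^Z(g)\to0$. Suppose that the law of $\pi$ under $g^2\mu^Z$ converges to $Q$. Then
$Q$-almost every $F$ is positive almost everywhere.
\end{lemma}

\begin{proof}
By Skorohod's theorem we may assume that $\pi\to F$ almost surely. For a function $a$ of the
collision write $\langle a\rangle=N^{-1}\sum_{i<j}\int c_{ij}^Z\,a\,d\sigma$, where $c^Z_{ij}$
are the rates of $L^Z$. If $a$ changes sign when the collision is reversed, reversibility and
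Cauchy--Schwarz give
\[
\Big|\int\langle a\rangle g^2d\mu^Z\Big|
=\frac12\Big|\int\big\langle a\,\nabla_{ij}(g^2)\big\rangle d\mu^Z\Big|
\le\big(2\,\mc E^Z(g)\sup\langle a^2\rangle\big)^{1/2}.
\]
Let $\Theta:\mc P\to[0,1]$ be Lipschitz. One collision changes $\Theta(\pi)$ by $O(1/N)$. Apply
the last bound to $a$ times the average of $\Theta(\pi)$ before and after the collision. We
obtain
\begin{equation}
\label{balance}
E[\Theta(\pi)\langle a\rangle]\to0\qquad\text{whenever }
\langle|a|\rangle+\langle a^2\rangle\le C .
\end{equation}

\emph{Step 1: an inequality for $F$.} Let $\varphi(v,v_*,\sigma)=\alpha(v)\psi(v_*-v,\sigma)$,
where $\psi\in\Psi$ and $\alpha\ge0$ is continuous with compact support. Let $\varphi'$ be its
composition with the collision involution. In \eqref{balance} take $a=(\varphi-\varphi')/N$,
summed over the two orderings of the pair. By Lemma \ref{weak} and Fatou's lemma, the part of
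$\langle a\rangle$ containing $\varphi$ has lower limit at least
$\int\varphi\,b\,FF_*(1-F'-F'_*)$. Since $c^Z_{ij}\le1$, the part containing $\varphi'$ has
upper limit at most $\int\varphi'FF_*=\int\varphi F'F'_*$. As $\Theta$, $\alpha$ and $\psi$ are
arbitrary, $Q$-almost every $F$ satisfies
\[
b(|v-v_*|)\,FF_*(1-F'-F'_*)\le F'F'_*\quad\text{almost everywhere}.
\]
Exchanging the primed and unprimed variables, we get for almost all $(w,z,\sigma)$
\begin{equation}
\label{zero}
F(w)=0\quad\Longrightarrow\quad F(w+z^+)F(w+z^-)\{1-F(w+z)\}=0 .
\end{equation}

\emph{Step 2: either $F>0$ almost everywhere, or $F$ is the indicator of the Fermi ball.} If
$F$ is an indicator, then by \eqref{zero} both sides of the equilibrium identity vanish. By
Lu's theorem $F$ is the indicator of a ball, which has volume one and is centred.

Suppose that $F$ is not an indicator. For $\psi\in\Psi$, the function
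\[
\Phi_\psi(w)=\iint\psi(z,\sigma)F(w+z^+)F(w+z^-)\{1-F(w+z)\}\,dz\,d\sigma
\]
is continuous. By \eqref{zero} it vanishes on the support $S$ of the measure
$\one(F=0)\,dw$. Outside the closed set $S$ we have $F>0$ almost everywhere. Let $y$ be a
density point of $\{0<F<1\}$. If $\psi$ is a fixed non-zero element of $\Psi$, rescaled to a
small enough scale in $z$, then $\Phi_\psi(y)>0$. Hence $y\notin S$.

Assume that $S\ne\emptyset$, and let $w$ be a point of $S$ nearest to $y$. If $z$ is close to
$y-w$ and $\sigma$ is almost orthogonal to $z$, both points $w+z^\pm$ are at distance about
$|y-w|/\sqrt2$ from $y$. They are therefore outside $S$. Moreover $F(w+z)<1$ for a set of such
$z$ of positive measure. Thus $\Phi_\psi(w)>0$ for some $\psi$, a contradiction. So $S$ is
empty.

\emph{Step 3: the Fermi ball does not occur.} Let $F_0$ be its indicator. With
$s=|v|^2+|v_*|^2$ and a large constant $R\ge2$, take
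\[
a=\frac sN\,\one(s\ge R^2)\big\{\one(|v|\wedge|v_*|\le1)-\one(|v'|\wedge|v'_*|\le1)\big\}.
\]
Then $\langle|a|\rangle\le e$ and $\langle a^2\rangle\le e^2$. Suppose that $\pi\to F_0$. The
Fermi ball has radius less than $1$, so
\[
\pi(|v|>1)\to0,\qquad\frac1N\sum_{|v_i|\ge R}|v_i|^2\to e-e_F .
\]
The particles of the obstacle contribute $o(1)$ to the last sum. Negative values of $a$ require
both speeds to exceed $1$, and they contribute at most $e\,\pi(|v|>1)$ in absolute value.

Let $Y$ consist of $Z$, the occupied cells and the cells meeting the unit ball. Consider a
particle with $|v_i|\ge R$ and its partners in the unit ball. By Lemma \ref{count} iv), only a
fraction $C/R$ of these collisions have an outgoing velocity in $Y$. The others are allowed and
have $a\ge|v_i|^2/N$. Hence, for $R$ large,
\[
\liminf\langle a\rangle\ge c_*:=\tfrac12b(1)(e-e_F)>0 .
\]
For any other limit of $\pi$ we still have $\langle a\rangle\ge-e$. By \eqref{balance} and
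Fatou's lemma,
\[
c_*\,\Theta(F_0)\,Q(\{F_0\})\le e\int_{\{F\ne F_0\}}\Theta\,dQ .
\]
Letting $\Theta$ decrease to the indicator of $\{F_0\}$ gives $Q(\{F_0\})=0$.
\end{proof}

Define
\[
\Gamma_R(w)=\frac1N\sum_{j\in J_R(w)}\int\one\big(t(w,v_j,\sigma)\subset
A(V)\setminus Z\big)\,d\sigma .
\]
Let $\mc T_R$ be the event that $\Gamma_R(v_i)\ge1/R$ for all $i$ and
$\max_{i,j}|v_i-v_j|\ge R_*$. These events increase with $R$.

\begin{lemma}
\label{mobile}
There are $R$ and $\epsilon_0>0$ such that, for large $N$, every obstacle and every $g$ with
$\int g^2d\mu^Z=1$ and $\mc E^Z(g)\le\epsilon_0$, we have $\int_{\mc T_R}g^2d\mu^Z\ge9/10$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $R\to\infty$, $N\to\infty$ and $\mc E^Z(g)\to0$ along which
the bound fails. We pass to a subsequence along which the law of $\pi$ converges. By Lemma
\ref{positive} and Skorohod's theorem, it is enough to prove a deterministic statement: if
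$\pi\to F$ and $F>0$ almost everywhere, then for some fixed $R$ the configurations eventually
belong to $\mc T_R$.

The condition involving $R_*$ is clear. At least $3N/4$ particles have speed at most
$R_0=1+2\sqrt e$. By Lemma \ref{count} iv), there is $R_1$ such that $\Gamma_{R_0}(w)\ge1/2$ for
all $|w|\ge R_1$.

Let $|w|\le R_1$. The set $\{F\ge1/2\}$ has volume at most $2$. Taking $z$ in a large annulus,
we see that $F(w+z^+)+F(w+z^-)<1$ for a set of $(z,\sigma)$ of positive measure with $|z|>1$.
Hence $I_\psi(w)>0$ for some $\psi\in\Psi$ with $\psi\le1$ and support in $\{|z|>1\}$. By
continuity, finitely many such $\psi$ suffice to make $\max_\psi I_\psi$ positive on the whole
ball $\{|w|\le R_1\}$. Lemma \ref{weak} now gives
$\liminf\inf_{|w|\le R_1}\Gamma_R(w)>0$ for large $R$.
\end{proof}

\subsection*{Creation of a Bernoulli set}

We use McDiarmid's inequality \cite{McD}. Suppose that changing the $x$-th of a family of
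independent variables changes a function by at most $I_x$. Then the function deviates from its
mean by more than $s$ with probability at most $2\exp(-2s^2/\sum_xI_x^2)$. We call $I_x$ the
\emph{influence} of $x$.

\begin{proof}[Proof of Proposition \ref{oneblock}]
The first assertion is contained in Lemma \ref{mobile}. Colour each cell red or blue by a fair
coin, independently of $V$. Let $V_t$ be the process started from $V$ which performs only those
collisions of $L^Z$ in which exactly one of the four cells is red. Given the colours, this
process is reversible for $\mu^Z$ and its Dirichlet form is at most $\mc E^Z$. If $X_t$ denotes
its stationary version, then
\begin{equation}
\label{tv}
\|\mathrm{law}(V_\tau)-g^2\mu^Z\|_{TV}\le\tfrac12E|g(X_\tau)^2-g(X_0)^2|
\le\sqrt{2\tau\epsilon_0}.
\end{equation}

Let $V\in\mc T_R$. Consider the part of $\Gamma_R(v_i)$ coming from collisions in which the
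cell of $v_j$ and both outgoing cells are blue. Its mean over the colours is at least $1/(8R)$.
The influences sum to at most $3$, and by Lemma \ref{count} i) each is at most $C\delta^2$.
With probability $1-o(1)$, this part is therefore at least $1/(10R)$ for all $i$. Let $\mc B$
be the event that this holds and $V\in\mc T_R$.

As long as at most $\tau N$ collisions have occurred, at most $2\tau N$ particles have moved,
and the newly occupied cells have volume at most $2\tau$. On $\mc B$, by Lemma \ref{count} iv),
a particle which has not yet moved and lies in a red cell outside $Z$ then jumps at rate at
least
\[
b(1)\Big\{\frac1{10R}-\frac4N-2\tau-C_R\tau^{2/3}\Big\}\ge\kappa:=\frac{b(1)}{20R},
\]
if $\tau\le1$ is a small enough constant. The total jump rate is at most $N/2$. So with
probability $1-o(1)$ there are at most $\tau N$ collisions before time $\tau$. By Lemma
\ref{count} iii), particles arrive in any given cell at rate at most a constant $C_1$.

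We attach two counting processes to each red cell. The first consists of the arrivals in the
cell, completed by extra points so that its intensity is $C_1$. The second is defined as
follows. While the lower bound $\kappa$ applies to the original occupant of the cell, it records
the departure of this particle with probability $\kappa$ divided by the current jump rate of the
particle. At all other times it has independent points at rate $\kappa$.

These processes have constant intensities. They have no common jumps, because each collision
involves only one red cell. By Watanabe's characterisation \cite{Bre}, given $V$ and the colours
they are independent Poisson processes. Let $A^*$ be the set of red cells whose first process
has no point in $[0,\tau]$ and whose second process has at least one. This is a Bernoulli$(p)$
set with
\[
p=\tfrac12\exp(-C_1\tau)\big(1-\exp(-\kappa\tau)\big).
\]
With probability at least $9/10-o(1)$ we have $A(V_\tau)\supset A^*\setminus Z$. We decrease
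$\epsilon_0$ so that $\sqrt{2\epsilon_0}\le1/20$. By \eqref{tv}, $V_\tau$ can be coupled with a
configuration of law $g^2\mu^Z$ so that the two agree with probability at least $19/20$. This
gives the required coupling.
\end{proof}

\section{A Poincar\'e inequality in a random set of cells}
\label{s5}

In this section we prove Proposition \ref{regular}. We first find a sequence of collisions
which mixes $m$ particles in the absence of exclusion. We then show that a Bernoulli set keeps a
fixed proportion of these paths, from every starting point.

\subsection*{Collisions without exclusion}

Let $\Pi\subset\bb R^m$ be the hyperplane of vectors with sum zero. The group
$G=SO(\Pi\otimes\bb R^3)$ acts on $m$-tuples of velocities, fixing their mean, and it is
transitive on each $\bb S_m(u,U)$. Let $G_{ij}\simeq SO(3)$ be the subgroup which rotates
$v_i-v_j$ and fixes $v_i+v_j$ and the other velocities. A Haar element of $G_{ij}$ produces a
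collision of $i$ and $j$ with uniform $\sigma$. A \emph{word} is a finite sequence of pairs of
labels. Its \emph{product} is the product of independent Haar elements of the corresponding
subgroups.

\begin{lemma}
\label{word}
There is a word whose product has a density on $G$ bounded below by some $c_0>0$. It can be
chosen to begin with $\{1,2\}$, to contain every label, and to have the property that
cyclically consecutive pairs intersect.
\end{lemma}

\begin{proof}
The Lie algebra of $G_{ij}$ is $\mathfrak g_{ij}=P_{ij}\otimes\mathfrak{so}(3)$, where $P_{ij}$
is the projection on the difference of the $i$-th and $j$-th basis vectors. The $P_{ij}$ span
the space $\Sym(\Pi)$ of symmetric operators on $\Pi$. We have
\[
2[S\otimes X,T\otimes Y]=(ST+TS)\otimes[X,Y]+[S,T]\otimes(XY+YX).
\]
The commutators $[S,T]$ span $\mathfrak{so}(\Pi)$, and the matrices $XY+YX$ with
$X,Y\in\mathfrak{so}(3)$ span $\Sym(\bb R^3)$. So the $\mathfrak g_{ij}$ generate
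$(\Sym(\Pi)\otimes\mathfrak{so}(3))\oplus(\mathfrak{so}(\Pi)\otimes\Sym(\bb R^3))$, which is
the Lie algebra of $G$.

Choose a word and a point at which the rank of the product map is as large as possible. Let
$\mathfrak w$ be the image of its differential, translated to the identity on the right. Adding
factors on the left cannot increase the rank. Hence $\mathfrak g_{ij}\subset\Ad_h\mathfrak w$
for all $i,j$ and all $h$ in the group generated by the subgroups. Differentiating in $h$, we
see that $\mathfrak w$ contains all iterated brackets, so the rank is full.

Inserting further pairs preserves this property, and in this way we meet the three conditions
on the word. The product map is analytic on a connected manifold, so it has full rank almost
everywhere, and the product has a density. The convolution square of this density is bounded
below on an open set. Since $G$ is compact and connected, a sufficiently high convolution power
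is bounded below on all of $G$. We repeat the word that many times.
\end{proof}

Repeat the word of Lemma \ref{word} twice, and let $n$ be the total length. Let $h_1,\dots,h_n$
be the Haar elements and $\gamma=h_n\cdots h_1$. The density of $\gamma$ is again at least $c_0$.

In the rest of this section $V$ denotes an $m$-tuple with thermal energy $U>0$, labelled so that
$|v_1-v_2|$ is the largest distance. Thus $|v_1-v_2|^2\ge2U/m$. Applying $h_1,\dots,h_n$ to $V$
\emph{creates} $2n$ velocities. Of these, $m$ form $\gamma V$. We call the other $2n-m$
\emph{transient}.

For $\varepsilon<\sqrt{2/m}$, let $\mc S_V$ be the event that each created velocity is at
distance more than $\varepsilon\sqrt U$ from all other created or initial velocities. Every
collision after the first involves a created velocity. So on $\mc S_V$ all collisions have
relative speed more than $\varepsilon\sqrt U$.

\begin{lemma}
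\label{generic}
As $\varepsilon\to0$, the probabilities of the following events tend to zero uniformly in $V$:
\begin{itemize}
\item[i)] the complement of $\mc S_V$;
\item[ii)] for two paths which are conditionally independent given a common $\gamma$, a
transient velocity of one lies within $\varepsilon\sqrt U$ of a transient velocity of the other;
\item[iii)] for two independent paths, a final velocity of one lies within $\varepsilon\sqrt U$
of a final velocity of the other.
\end{itemize}
\end{lemma}

\begin{proof}
By translation and scaling, we may let $V$ range over a compact set with $U=1$. The three
probabilities are upper semicontinuous in $V$ and monotone in $\varepsilon$. By Dini's theorem
it suffices to show that they vanish at $\varepsilon=0$. By induction, all relative speeds are
almost surely positive, and each created velocity is uniform on a sphere given the past. This
settles i) and iii).

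For ii) we show that, given $\gamma$, a transient velocity has no atoms. The product of each
half of the word has a density. So the joint law of $\gamma$ and either half of
$(h_1,\dots,h_n)$ is absolutely continuous with respect to the product of their laws, and we
may treat them as independent. A velocity created in the first half depends only on that half,
and it has no atoms. A transient velocity created in the second half is changed at some later
step $s$. It is a component of $h_s^{-1}\cdots h_n^{-1}\gamma V$. Given
$\gamma,h_{s+1},\dots,h_n$, it is uniform on a sphere whose radius is almost surely positive.
\end{proof}

\subsection*{Regular sets}

For a set of cells $A$, let $W_V(A)$ be the indicator that $\mc S_V$ holds and that all
transient velocities lie in $A$. With $E$ and $P$ referring to the Haar elements, put
\[
\Xi_V(A)=E\Big|E[W_V(A)\,|\,\gamma]-p^{2n-m}\Big|
+\Big|P(\mc S_V,\ \gamma V\in A^m)-p^m\Big| .
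\]
Let $\eta=c_0p^{2n}/12$, and fix $\varepsilon$ so that $P(\mc S_V^c)\le\eta/10$ for all $V$. The
influence of a cell on $\Xi_V$ is at most the expected number of velocities created in that cell
on the event $\mc S_V$. By \eqref{cap}, the influences therefore satisfy
\begin{equation}
\label{influence}
I_x\le C\delta^2/U,\qquad\sum_xI_x\le2n .
\end{equation}

Tile $\bb R^3$ by cubic \emph{boxes} of $\lceil N^{1/6}\rceil^3$ cells. Call a cell
\emph{remote} if it does not meet the ball $\{|v|^2\le Ne\}$. Remote cells are never occupied.
We let $\mc R_N$ be the class of sets $A^*$ such that
\begin{itemize}
\item[(R1)] in every box, at least a fraction $p/2$ of the cells are remote or belong to $A^*$;
\item[(R2)] $\Xi_V(A^*)\le\eta$ for all $V$ with $|V|^2\le Ne$ and $U\ge1/32$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{regular}]
Let $A^*$ be a Bernoulli$(p)$ set. Only polynomially many boxes contain a cell which is not
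remote, so (R1) holds with probability tending to one.

Fix $V$ as in (R2). On $\mc S_V$ the created velocities lie in distinct cells, so the mean of
$W_V(A^*)$ over $A^*$ is $p^{2n-m}\one(\mc S_V)$. The variance over $A^*$ of
$E[W_V(A^*)\,|\,\gamma]$ is at most the conditional probability that two conditionally
independent paths have transient velocities in a common cell. The second term of $\Xi_V$ is
treated in the same way, with two independent paths. By Lemma \ref{generic}, the mean of
$\Xi_V(A^*)$ is at most $\eta/5+o(1)$, uniformly in $V$. By \eqref{influence} and McDiarmid's
inequality, $\Xi_V(A^*)\le\eta/2$ except with probability $2\exp(-c\delta^{-2})$.

With probability tending to one, this bound holds at all points of a $1/N$-net of polynomial
size in the set of $V$ appearing in (R2). If $|V-V'|\le1/N$, corresponding velocities along the
two paths differ by at most $1/N$. Each coordinate of a uniform point on a sphere is uniform on
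an interval. So the probability that $\mc S_V$ holds and a created velocity is within $1/N$ of a
face of a cell is at most $C/(N\delta)$. Hence, for every $A$,
\[
|\Xi_V(A)-\Xi_{V'}(A)|\le2P(\mc S_V^c)+2P(\mc S_{V'}^c)+\frac{C}{N\delta}\le\frac\eta2 .
\]
Thus (R2) also holds with probability tending to one.

We turn to i). By (R1), the cells which are remote or belong to a given $A^*\in\mc R_N$ fill at
least a fraction $p/4$ of each ball of radius at least $\frac1{10}\sqrt{\kappa/k}$. On $\mc G_k$
we can choose $A^*$ so that those of these cells which are missing from $A_k$ have volume at most
$N^{-3/8}U_k$. For $U_k\ge\kappa$ this is negligible compared with $(U_k/k)^{3/2}$, and i)
follows.

For ii), fix $v_{m+1},\dots,v_N$ in the event considered. Choose $A^*\in\mc R_N$ which realises
$d(A_m)$, and put $A=A^*\cap A_m$. By (R2) and \eqref{influence}, for every $V$ in the sphere
$\bb S_m(u,U_m)$ of the block,
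\[
\Xi_V(A)\le\eta+CN^{5/8}\delta^2\le2\eta .
\]
Let $\omega$ be the uniform probability on this sphere, restricted to $A^m$. Its mass is at least
$p^m-2\eta$. Consider the paths in $\mc S_V$ all of whose created velocities lie in $A$. The
sub-probability law of their endpoint dominates $c_0p^{2n-m}\omega$, up to a measure of mass at
most $2\eta$. As $\omega$ is symmetric, this remains true whatever relabelling of $V$ was needed.
For any two starting points, the two laws therefore have a common part of mass at least
$c_0p^{2n}-6\eta=6\eta$.

Now consider the Markov operator $\mc K=1+\binom m2^{-1}\sum_{i<j\le m}L_{ij}$ on the admissible
points of $\bb S_m(u,U_m)\cap A_m^m$. It is reversible for the uniform measure. Each of the above
paths is allowed for $\mc K$, because on $\mc S_V$ a created velocity shares no cell with another
velocity of the path. Its rates are at least $b(\varepsilon/6)$. Hence
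\[
\|\mc K^n(V,\cdot)-\mc K^n(V',\cdot)\|_{TV}\le1-c
\]
for all states $V,V'$, with $c>0$ independent of $N$ and of the fixed velocities. By iteration
and the spectral theorem, $\mc K\le(1-c)^{1/n}$ on functions of mean zero. This is ii).
\end{proof}

\section{Equivalence of ensembles and the induction step}
\label{s6}

In this section we prove Proposition \ref{step}. After translating and scaling the velocities
and the grid, we may take $u=0$ and $U=k$. Constants depend only on $\theta$, and $o(1)$ refers
to $k\to\infty$, uniformly in $A$. At first we ignore the exclusion among the $k$ particles. Let
$P^0$ be the uniform probability on $\bb S_k(0,k)\cap A^k$, and put $T=\{|v|>k^{1/8}\}$.

\begin{lemma}
\label{ensembles}
Let $A$ be $(\theta,\frac14)$-thick and let $k$ be large. There is a probability measure $\nu$
on $A$, with density at most $C\exp(-c|v|^2)$, such that under $P^0$:
\begin{itemize}
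\item[i)] the law of $(v_1,v_2)$ is at most $C\nu\otimes\nu$;
\item[ii)] the law of $v_1$ is at least $c\nu$ outside $T$;
\item[iii)] for all $g\in L^2(\nu)$,
\[
-C\,\nu(g^2)\le k\Cov^0\big(g(v_1),g(v_2)\big)\le o(1)\,\nu(g^2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $a\in\bb R^3$ and $\beta>0$ let
\[
\Lambda(a,\beta)=\log\int_A\exp\{a\cdot v-\beta(|v|^2-1)\}\,dv .
\]
Clearly $\Lambda(0,1)\le C$. Integrating over a ball of radius $\frac14$ whose centre is at
distance $\frac12$ from the origin in the direction of $a$ gives
$\Lambda\ge|a|/4+7\beta/16-C$. For $\beta\le1$, integrating over a ball of radius
$\beta^{-1/2}$ which touches the origin and lies in $\{a\cdot v\ge0\}$ gives
$\Lambda\ge\frac32\log(1/\beta)-C$. So $\Lambda$ has a minimiser in a compact set which depends
only on $\theta$. Let $\nu$ be the corresponding normalised measure on $A$. Under $\nu$, the
vector $\xi(v)=(v,|v|^2-1)\in\bb R^4$ has mean zero.

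For $j\ge2$ let $\varrho_j$ be the density of $\xi(v_1)+\dots+\xi(v_j)$ under
$\nu^{\otimes j}$. It is defined at every point by integration over the corresponding sphere.
The density of $\nu^{\otimes k}$ is constant on $\bb S_k(0,k)\cap A^k$. So, with respect to
$\nu$ and $\nu\otimes\nu$, the laws of $v_1$ and of $(v_1,v_2)$ have densities
\begin{equation}
\label{marginals}
\frac{\varrho_{k-1}(-\xi(v_1))}{\varrho_k(0)},\qquad
\frac{\varrho_{k-2}(-\xi(v_1)-\xi(v_2))}{\varrho_k(0)} .
\end{equation}

Comparison with a Gaussian measure shows that $\varrho_2\le C$. Hence $\varrho_j$ is continuous
for $j\ge4$, and $\phi(t)=\nu(\exp(it\cdot\xi))$ satisfies $\int|\phi|^4\le C$. Since
$\varrho_2$ is bounded and has bounded exponential moments, the covariance matrix $\Sigma$ of
$\xi$ is bounded above and below, and $|\phi(t)|\le1-c\min\{1,|t|^2\}$. Fourier inversion now
gives the local limit theorem, uniformly in $A$: the function $j^2\varrho_j(\sqrt j\,s)$ differs
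from the Gaussian density of covariance $\Sigma$ by $o(1)$, uniformly in $s$. With
\eqref{marginals} this proves i) and ii).

For iii) we may assume that $\nu(g)=0$ and $\nu(g^2)=1$. Then $\hat g(t)=\nu(g\exp(it\cdot\xi))$
satisfies $|\hat g|\le1$ and $\hat g(t)=it\cdot y+O(|t|^2)$, where $y=\nu(g\xi)$ is bounded. By
\eqref{marginals} and the substitution $t=s/\sqrt k$,
\begin{align*}
kE^0[g(v_1)g(v_2)]&=\frac{k}{(2\pi)^4\varrho_k(0)}\int\hat g(t)^2\phi(t)^{k-2}\,dt\\
&=-\frac{1}{(2\pi)^4k^2\varrho_k(0)}\int(s\cdot y)^2\exp\big(-\tfrac12s\cdot\Sigma s\big)\,ds
+o(1).
\end{align*}
The first term on the last line lies in $[-C,0]$. In the same way $|E^0g(v_1)|\le Ck^{-1/2}$,
and iii) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Let $\mc A=\{v;\ |v|^2\le2k/3\}$. At most one velocity lies outside $\mc A$. Let $\mc H$ be the
event that one does. If $v_i\in\mc A$ and $k\ge9$, the other velocities have mean $-v_i/(k-1)$
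and thermal energy
\[
U^{(i)}=k-\frac{k}{k-1}|v_i|^2\in[k/4,k].
\]
The set $A$ is $(\theta,\frac1{10})$-thick, so Lemma \ref{ensembles} applies to these $k-1$
velocities after normalisation. Its part i) gives
\begin{equation}
\label{rare}
P^0(v_j\in T\text{ for some }j\ne i\,|\,v_i)\le\epsilon_k:=Ck\exp(-ck^{1/4})
\qquad\text{on }\{v_i\in\mc A\}.
\end{equation}
The unconditional probability that some velocity lies in $T$ obeys the same bound.

Let $g_1,\dots,g_k$ vanish outside $\mc A$, and let the random variable $Y_0$ vanish outside
$\mc H$. Put $S^0=E^0Y_0^2+\sum_iE^0g_i(v_i)^2$. We claim that
\begin{equation}
\label{almost}
\Var^0\Big(Y_0+\sum_ig_i(v_i)\Big)\le(1+o(1))\,S^0 .
\end{equation}
Write $g_i'=g_i\one_{T^c}$ and $g_i''=g_i\one_T$, and set $X=\sum_ig_i'(v_i)$ and
$Y=Y_0+\sum_ig_i''(v_i)$. With $\mc C(g)=\Cov^0(g(v_1),g(v_2))$, parts iii) and ii) of Lemma
\ref{ensembles} give
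\[
\Var^0X-\sum_i\Var^0g_i'(v_i)=\mc C\Big(\sum_ig_i'\Big)-\sum_i\mc C(g_i')
\le o(1)\sum_i\nu(g_i'^2)\le o(1)\,S^0 .
\]
Each of the products $g_i''(v_i)g_j''(v_j)$ with $j\ne i$, $g_i''(v_i)Y_0$ and $g_i'(v_i)Y$
vanishes unless $v_i\in\mc A$ and another velocity lies in $T$. By \eqref{rare}, its expectation
is bounded in absolute value by $\sqrt{\epsilon_k}$ times the product of the $L^2$ norms of the
factors. Similarly $|E^0Y|\le\sqrt{\epsilon_k}\,\|Y\|_2$. Since $k^2\sqrt{\epsilon_k}\to0$,
\[
E^0Y^2\le E^0Y_0^2+\sum_iE^0g_i''(v_i)^2+o(1)\,S^0,\qquad|\Cov^0(X,Y)|\le o(1)\,S^0 .
\]
This proves \eqref{almost}. We choose $k_0$ so that the factor in it is at most $5/4$ for
$k>k_0$.

The measure in the proposition is $P^0$ conditioned on admissibility. By Lemma \ref{ensembles}
i), two velocities share a cell with $P^0$-probability at most $Ck^2\delta^3$. The same bound
holds conditionally on $v_i$ when $v_i\in\mc A$. We extend $Y_0$ by zero to the points which are
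not admissible. If $c_k$ is small enough, \eqref{almost} then gives, for the conditioned measure,
\[
\Var\Big(Y_0+\sum_ig_i(v_i)\Big)\le\tfrac32S,\qquad S=EY_0^2+\sum_iEg_i(v_i)^2 .
\]

Assume that $E\varphi=0$, and take $Y_0=\varphi\one_{\mc H}$ and
$g_i(v_i)=\one_{\mc A}(v_i)E[\varphi\,|\,v_i]$. Then
\[
S=\Cov\Big(\varphi,\,Y_0+\sum_ig_i(v_i)\Big)\le\big(\tfrac32S\Var\varphi\big)^{1/2},
\]
so that $S\le\frac32\Var\varphi$. Since $\sum_i\one_{\mc A}(v_i)=k-\one_{\mc H}$,
\[
\sum_iE\big[\Var(\varphi\,|\,v_i);\ v_i\in\mc A\big]=k\Var\varphi-S
\ge\big(k-\tfrac32\big)\Var\varphi .
\]
Finally, $v_i\in\mc A$ implies $U^{(i)}\ge U/4$.
\end{proof}

\section{Comments and generalizations}
\label{s7}

The proof uses only collisions whose two outgoing cells are empty before the collision. Theorem
\ref{main} therefore holds whether or not a particle may land in a cell vacated in the same
collision. It also holds for every generator which is reversible for $\mu_N$ and has larger
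rates.

The constant $\lambda$ is not explicit, mainly because Lemma \ref{mobile} is proved by
compactness. One expects $\Delta_N$ to converge to a limit determined by the linearisation of
\eqref{UU} at the Fermi--Dirac distribution and by the corresponding tagged particle operator.
Landau's theory of Fermi liquids suggests that this limit vanishes like the square of the
temperature as $e\downarrow e_F$. We have proved neither statement.

For bosons, a collision into an occupied cell is enhanced instead of being suppressed. The sum of
squares which we dropped in Lemma \ref{square} can then no longer be expected to have a favourable
sign, and the bounds of Lemma \ref{count} are lost. The present method does not decide whether
the corresponding gap is uniform in $N$.

\end{document}
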